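# Generalized Scoring Rules as Maximum Likelihood Estimators

Claude

*Autonomous unpublished manuscript*

## Abstract

A voting rule can be justified by a noise model under which it returns the maximum likelihood estimate of a "correct" outcome. Conitzer and Sandholm showed that many common rules have no such justification if votes are independent, and asked whether they have one when independence is relaxed. We let the votes depend on a shared hidden state with finitely many values, and require one model to serve for all numbers of voters. We prove that, apart from near-ties, the maximum likelihood estimators for these models are exactly the generalized scoring rules. In particular, Bucklin, Copeland, maximin, ranked pairs and STV all qualify. We then determine how many bits of hidden state each of them needs to select a winner among $m$ candidates: $\Theta(\log m)$ for maximin, $\Theta(m\log m)$ for Bucklin, $\Theta(m^2)$ for Copeland, $\Theta(m^2\log m)$ for ranked pairs, and $\Theta(2^m\log m)$ for STV. The last four upper bounds allow the noise to produce spoiled ballots, as Condorcet's model does. The characterization and the lower bounds hold with or without spoiled ballots.

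## 1 Introduction

One reason to hold a vote is to learn something. On this view, which goes back to Condorcet [4], some outcome is correct and the votes are noisy observations of it. A model of the noise then prescribes a rule, namely the maximum likelihood estimator (MLE). Young [17] showed that Condorcet's model prescribes the Kemeny rule.

Conitzer and Sandholm [6] started instead from the rules in use. They found that scoring rules are MLEs under i.i.d. votes, while Bucklin, Copeland, maximin, ranked pairs and the STV winner are not. Their obstruction is *consistency*: if two electorates choose the same outcome, then an i.i.d. MLE also chooses it for their union. They also noted that arbitrary dependence among the votes makes every rule an MLE, and they left the ground between these extremes open.

Later work characterized the independent case. Conitzer, Rognlie and Xia [5] and Pivato [11] showed that its MLEs are the rules that maximize a total score over outcomes. The former also showed that the STV ranking is not of this kind if one model must serve for all numbers of voters. Another line of work fixes a model for rankings and derives the most likely winner [17, 12, 3, 14]. There, the rest of the correct ranking is a hidden variable through which the votes are correlated. That work derives new rules from given models.

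We allow an arbitrary hidden variable with finitely many values, standing for whatever the voters observe in common, and ask: *Which voting rules are MLEs when the votes are independent given a hidden state, and how many states does each rule need?*

The answers are as follows.

- Apart from near-ties, these rules are exactly the *generalized scoring rules* of Xia and Conitzer [15]. That class was introduced to study manipulation, and it is characterized by a piecewise form of consistency [16]. So with a hidden state, consistency in this piecewise form is both necessary and sufficient.

- The number of states measures how much dependence a rule presupposes. The five rules above all lie at different levels. Maximin needs quadratically many states, and STV needs doubly exponentially many.

The characterization rests on a geometric lemma: every hyperplane arrangement in a probability simplex is refined by the Kullback–Leibler Voronoi diagram of a finite set. Refinement is much easier if the sites may carry weights (see Perchet [10]). Here they may not, because each site must be a probability distribution. Aloupis et al. [2] study the unweighted Euclidean problem in the plane. Our proof borrows the idea of protecting low-dimensional faces by balls from conforming mesh generation [9].

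Section 2 gives the definitions. Section 3 proves the characterization and constructs models for particular rules. Section 4 develops a technique for bounding the number of states from below and applies it to each rule.

## 2 Definitions

### 2.1 Voting rules

There are $m\ge2$ candidates, and $S$ is the set of their rankings. A *profile* is a nonzero vector $V\in\mathbb Z_{\ge0}^S$ that counts the votes of each kind, and $n$ is its number of votes. A *rule* $\rho$ maps profiles to *outcomes*, which are either winners or rankings. It is *homogeneous* if $\rho(tV)=\rho(V)$ for all positive integers $t$.

Let $N_T(a)$ count the votes that rank $a$ first among the set $T$. Let $N(a,b)=N_{\{a,b\}}(a)$, and let $M(a,b)=N(a,b)-N(b,a)$ be the *margin* of $a$ over $b$. Let $B(a,l)$ count the votes that have $a$ in the top $l$ positions. We regard these counts, and $n$, as linear forms on $\mathbb R^S$, and we identify a form with its coefficient vector. All hyperplanes in $\mathbb R^S$ pass through the origin.

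- *Maximin* orders the candidates by $\min_{b\neq a}N(a,b)$.
- *Bucklin* finds the least $l$ at which some $B(a,l)$ exceeds $n/2$, and elects the candidate with the largest $B(a,l)$.
- *Copeland* elects the candidate with the most pairwise wins, a pairwise tie counting one half.
- *Ranked pairs* goes through the ordered pairs by decreasing margin, and locks each pair unless it closes a cycle of locked pairs. The locked pairs form a ranking.
- *STV* repeatedly eliminates, from the remaining set $T$, the candidate with the least $N_T(a)$. It ranks the candidates in reverse order of elimination.

Unless stated otherwise, ties are broken by a fixed order. Our lower bounds hold for every way of breaking ties.

A rule is a *generalized scoring rule* (GSR) if there are nonzero linear forms $h_1,\dots,h_r$ such that $\rho(V)$ depends only on the signs of the $h_i(V)$. Mossel, Procaccia and Rácz [8] showed that this is equivalent to the original definition [15]. Scoring rules and all five rules above are GSRs.

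Xia and Conitzer [16] proved that a rule for winners, defined on profiles as here, is a GSR if and only if it is *finitely locally consistent*. This means that the profiles can be divided into finitely many classes, each closed under addition, on each of which the rule is constant.

### 2.2 Noise models

A *model* has a finite set of hidden states. Given the correct outcome $x$, state $s$ occurs with probability $\pi(s\mid x)$. The votes are then drawn independently from a distribution $p_s$ on $S$:

$$\text{correct outcome}\ \longrightarrow\ \text{hidden state}\ \longrightarrow\ \text{vote }1,\ \text{vote }2,\ \dots$$

Nothing in the model depends on $n$. The i.i.d. models of [6] are those in which the state is the correct outcome itself. With $p^V=\prod_v p(v)^{V_v}$, the likelihood of $x$ is

$$L_x(V)=\sum_s\pi(s\mid x)\,p_s^V .$$

One can also treat the state as an unknown parameter and estimate it along with the outcome. This amounts to maximizing

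$$\hat L_x(V)=\max\{p_s^V:\pi(s\mid x)>0\}.$$

A model *explains* $\rho$ if there are a finite union $H$ of hyperplanes and a constant such that $\rho(V)$ is the unique maximizer of $L_x(V)$ whenever the distance from $V$ to $H$ exceeds that constant. For a fixed rule and model, the excepted profiles are an $O(1/n)$ fraction of those with $n$ votes. If some model explains $\rho$, we call $\rho$ an *MLEHS* rule (MLE with a Hidden State).

Condorcet's model sometimes produces cyclic ballots, which never appear in a profile. In the same spirit, a model *with spoiled ballots* requires only that $\sum_v p_s(v)\le1$. We use such models only where we say so. Let $K(\rho)$ be the least number of states in a model that explains $\rho$, with spoiled ballots allowed. A lower bound on $K(\rho)$ therefore applies to both kinds of model.

We will often group the terms of the likelihood. Let $\Lambda$ be the set of vectors $\log p_s$, over the states for which $p_s$ is positive everywhere. For $\theta\in\Lambda$, let $\pi_\theta(x)$ be the total probability, given $x$, of the states with $\log p_s=\theta$. If all coordinates of $V$ are positive, then

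$$L_x(V)-L_y(V)=\sum_{\theta\in\Lambda}\bigl(\pi_\theta(x)-\pi_\theta(y)\bigr)e^{\langle\theta,V\rangle}.\tag{1}$$

Suppose that the numbers $\langle\theta,V\rangle$ are distinct. For large $t$, the sign of (1) at $tV$ is then the sign of the nonzero term with the largest exponent.

## 3 Voting rules that can be interpreted as MLEs

### 3.1 The characterization

For a finite set $P$ of distributions on $S$ with full support, define the *cell* of $p\in P$ by

$$C_p=\{w\in\mathbb R^S_{>0}:\langle\log p,w\rangle>\langle\log q,w\rangle\text{ for all }q\in P\setminus\{p\}\}.$$

This is an open convex cone. By Gibbs' inequality it contains $p$.

**Lemma 1** *For any nonzero linear forms $h_1,\dots,h_r$, there is a finite nonempty set $P$ of distributions with full support such that no $h_i$ vanishes anywhere on any cell $C_p$.*

**Proof**: Discard repeated hyperplanes, and those that miss $\mathbb R^S_{>0}$. If none remains, any single distribution will do. Otherwise, every $h_i$ has coefficients of both signs.

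Let $\Delta$ be the probability simplex, and let $F_i=\Delta\cap h_i^\perp$. This polytope spans $h_i^\perp$. Call a nonempty intersection of one or more of the $F_i$ a *flat*. A flat properly contained in another has smaller dimension, and the $F_i$ are the maximal flats. Two flats are *incomparable* if neither contains the other.

*Step 1: cover the flats by balls.* Let $D(u\|p)=\sum_v u(v)\log\frac{u(v)}{p(v)}$. For each flat $F$ we choose a radius $\varepsilon_F>0$ and a finite set of *centers* in $F$ that includes the vertices of $F$. Let

$$\Omega_F=\{p\in\Delta: D(u\|p)<\varepsilon_F\text{ for some center }u\text{ of }F\}.$$

Define $\overline\Omega_F$ in the same way with $\le$, and put $\Omega_\emptyset=\emptyset$. Each $\Omega_F$ is open in $\Delta$. We claim that the choices can be made so that

$$F\subseteq\Omega_F,\qquad\text{and}\qquad \overline\Omega_F\cap\overline\Omega_G\subseteq\Omega_{F\cap G}\ \text{ for incomparable }F,G.\tag{2}$$

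We give all flats of dimension $j$ the same radius $\varepsilon_j$, with $\varepsilon_0\ge\varepsilon_1\ge\cdots$. Suppose that the flats of dimension below $j$ have been covered. By compactness there is a $\delta>0$ with the following property. Whenever $F\cap G$ is empty or has dimension below $j$, every point of $\Delta$ within $\ell_1$-distance $\delta$ of both $F$ and $G$ lies in $\Omega_{F\cap G}$. Choose $\varepsilon_j\le\delta^2/2$, and cover each flat of dimension $j$ by finitely many balls of this radius.

If $F$ and $G$ are incomparable, then their intersection has dimension below $j=\min(\dim F,\dim G)$, and both radii are at most $\varepsilon_j$. Pinsker's inequality $D(u\|p)\ge\frac12\|u-p\|_1^2$ now gives (2).

*Step 2: construct $P$.* Let $Q_i\subseteq\mathbb R^S$ be the polyhedron defined by the inequalities

$$\langle\theta,u\rangle\le\sum_v u(v)\log u(v)-\varepsilon_F\qquad(F\subseteq F_i\text{ a flat},\ u\text{ a center of }F).$$

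For a distribution $p$ with full support,

$$\log p\in Q_i\iff p\notin\Omega_F\text{ for all flats }F\subseteq F_i.\tag{3}$$

The polyhedron $Q_i$ contains every sufficiently negative constant vector. The centers that define it span $h_i^\perp$, so its minimal faces are finitely many lines in the direction $h_i$.

For fixed $\theta$, the function $t\mapsto\sum_v e^{\theta(v)+t h_i(v)}$ is strictly convex and tends to infinity in both directions. Its minimum $g(\theta)$ is continuous in $\theta$, because $\log g$ is Lipschitz.

Suppose that $g(\theta)=1$ for some $\theta\in Q_i$. At the minimizing $t$, the vector $p=e^{\theta+th_i}$ is a distribution, and the vanishing of the derivative says that $h_i(p)=0$. So $p\in F_i\subseteq\Omega_{F_i}$. But $\log p\in Q_i$, which contradicts (3). Hence $g$ never equals $1$ on $Q_i$. Since $Q_i$ is connected and $g<1$ at very negative constant vectors, $g<1$ throughout $Q_i$.

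It follows that each minimal face of $Q_i$ contains exactly two points of the form $\log p$ with $p$ a distribution. Let $P_i$ consist of all these distributions, and let $P=\bigcup_iP_i$.

*Step 3: $\log p\in Q_j$ for all $p\in P$ and all $j$.* Let $p\in P_i$. Call a flat $F\subseteq F_i$ *active* if one of its inequalities is tight at $\log p$. In that case $p\in\overline\Omega_F$. By (2) and (3), no two active flats are incomparable, so one of them contains all the others. Because $\log p$ is on a minimal face, the centers with tight inequalities span $h_i^\perp$. The largest active flat must therefore be $F_i$, and so $p\in\overline\Omega_{F_i}$.

Now let $G$ be any flat. If $G\subseteq F_i$, then $p\notin\Omega_G$ by (3). Otherwise $G$ and $F_i$ are incomparable. Then $p\in\Omega_G$ would imply $p\in\Omega_{G\cap F_i}$ by (2), which contradicts (3). So $p$ lies in no $\Omega_G$, and (3) gives the claim.

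*Step 4: the cells avoid the hyperplanes.* Let $w>0$ and $h_j(w)=0$. Then $w$ is a nonnegative combination of the vertices of $F_j$, which are centers. So $\langle\theta,w\rangle$ is bounded above on $Q_j$, and attains its maximum on a minimal face. Both distributions on that face attain this maximum, and by Step 3 no member of $P$ exceeds it. Thus $w$ lies in no cell. ∎

**Theorem 1** *Let $\rho$ be a GSR with forms $h_1,\dots,h_r$, and suppose that every outcome is chosen at some profile where no $h_i$ vanishes. Then there are a model without spoiled ballots and a constant $c$ with the following properties.*

*(a) If no $h_i$ vanishes at $V$, then $\rho(V)$ is the unique maximizer of $\hat L_x(V)$.*

*(b) For every $V$, every maximizer of $L_x(V)$ equals $\rho(V+W)$ for some profile $W$ with at most $c$ votes. In particular, $\rho(V)$ is the unique MLE whenever adding at most $c$ votes cannot change it.*

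*(c) Under the model, $\rho$ returns the correct outcome with probability tending to $1$ as $n\to\infty$.*

**Proof**: Take $P$ from Lemma 1 as the set of states. The signs of the $h_i$ are constant on each cell $C_p$, so $\rho$ takes a single value $x(p)$ on the profiles in that cell.

Suppose that no $h_i$ vanishes at $V$, and that $p$ maximizes $p^V$ over $P$. For small $t>0$, the point $V+tp$ lies in $C_p$ and gives the $h_i$ the same signs as $V$ does. Hence $x(p)=\rho(V)$. In particular, every outcome is $x(p)$ for some $p$. Given the correct outcome $x$, let the state be uniform on $\{p:x(p)=x\}$. This proves (a).

For each $p$, choose a profile $W_p\in C_p$ such that $p^{W_p}>|P|\,q^{W_p}$ for all $q\ne p$. A large multiple of any profile in $C_p$ will do. Let $c$ be the largest number of votes in any $W_p$.

Suppose that $y$ maximizes $L_y(V)$. Since $L_y(V)$ is an average, there is a $p$ with $x(p)=y$ such that, for all $q\in P$,

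$$p^V\ge L_y(V)\ge L_{x(q)}(V)\ge q^V/|P|.$$

Hence $V+W_p\in C_p$, and so $\rho(V+W_p)=y$. This proves (b).

Finally, in state $p$ the empirical distribution of the votes converges to $p$, which lies in the open cone $C_p$. This proves (c). ∎

**Theorem 2** *Let $\rho$ be a homogeneous rule, none of whose outcomes is chosen only within a finite union of hyperplanes. The following are equivalent.*

1. *Outside finitely many hyperplanes, $\rho$ agrees with a GSR.*
2. *For some model, $\rho(V)$ is the unique maximizer of $\hat L_x(V)$ at all profiles outside finitely many hyperplanes.*
3. *$\rho$ is an MLEHS rule.*

*Allowing spoiled ballots does not change the class.*

**Proof**: To see that 1 implies 2, add the exceptional hyperplanes to those of the GSR and apply Theorem 1(a). The resulting model has no spoiled ballots. The two remaining implications hold for models of either kind.

Assume 2. Add to the exceptional hyperplanes the coordinate hyperplanes and all $(\theta-\theta')^\perp$ for distinct $\theta,\theta'\in\Lambda$. Off these hyperplanes, the $\theta$ that maximizes $\langle\theta,V\rangle$ has $\pi_\theta(x)>0$ only for $x=\rho(V)$. At more than a constant distance from them, its term outweighs all the others in (1). So the same model explains $\rho$, which gives 3.

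Assume 3, and enlarge $H$ by the same hyperplanes. For $V\notin H$ and large $t$, the outcome $\rho(V)=\rho(tV)$ is the unique maximizer of $L_x(tV)$. By (1), it depends only on the signs of the forms $\langle\theta-\theta',V\rangle$. This gives 1. ∎

The constant in Theorem 1(b) cannot be removed in general. With two candidates $a$ and $b$, consider the GSR that elects the majority candidate unless its share lies between $0.7$ and $0.78$, in which case it elects the other one. It elects $a$ at the profiles $(4,1)$ and $(3,2)$, and $b$ at $(3,1)$. But without spoiled ballots, $L_x(3,1)=L_x(4,1)+L_x(3,2)$ for both $x$.

### 3.2 Exact models for maximin, ranked pairs and STV

Some rules have small explicit models for which no exception at near-ties is needed. The model for ranked pairs is particularly simple: the voters tend to order one randomly chosen pair correctly, and otherwise vote at random. Its analysis uses the known fact that ranked pairs optimizes large margins first; compare Aazami and Bray [1].

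**Theorem 3** *For each rule below there is a model without spoiled ballots in which, at every profile, every MLE is an outcome of the rule under some tie-breaking:*

- *maximin, for winners or for rankings, with $m(m-1)$ states;*
- *ranked pairs, for rankings, with $m(m-1)$ states;*
- *STV, for rankings, with $m(m-1)2^{m-2}$ states.*

**Proof**: Let $\beta=m^2$. For the first two rules, the states are the ordered pairs $(a,b)$. In state $(a,b)$, a vote has probability proportional to $\beta$ if it ranks $a$ above $b$, and to $1$ otherwise. All states have the same normalizing constant, so $p_{(a,b)}^V$ is proportional to $\beta^{N(a,b)}$.

*Maximin.* Let $Z(b)=\sum_{a\ne b}\beta^{N(a,b)}$. If $b$ has a higher maximin score than $b'$, then $Z(b)<Z(b')$, because $\beta>m-1$.

Given the correct winner $x$, let the state be uniform on the pairs $(a,b)$ with $b\neq x$. Then $L_x$ is proportional to $\sum_bZ(b)-Z(x)$, so every MLE minimizes $Z$.

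Given a correct ranking, choose $b$ with probability proportional to its position (the top position being $1$), and choose $a\ne b$ uniformly. By the rearrangement inequality, every MLE orders the candidates by increasing $Z$.

*Ranked pairs.* Given the correct ranking $r$, let the state be uniform on the pairs $(a,b)$ with $a\succ_r b$. Then $L_r$ is proportional to $\sum_{a\succ_r b}\beta^{N(a,b)}$. Let $r$ be an MLE, and run ranked pairs with ties broken in favor of the pairs of $r$.

Suppose that some pair outside $r$ is locked. Let $(b,a)$ be the first such pair, and let $t=N(b,a)$. Every pair of $r$ with count at least $t$ has been locked by then. So some ranking $r'$ contains all of these pairs together with $(b,a)$. Passing from $r$ to $r'$ gains at least $\beta^t$ and loses at most $\binom m2\beta^{t-1}$. This contradicts the choice of $r$, so the output is $r$.

*STV.* The states are the triples $(T,a,b)$ with distinct $a,b\in T$. A vote has weight $\beta_T$ if it ranks $a$ first among $T$, weight $1/\beta_T$ if it ranks $b$ first among $T$, and weight $1$ otherwise. The average weight is $1+(\beta_T+1/\beta_T-2)/|T|$. Choose the numbers $\beta_T\ge m^2$ so that this average does not depend on $T$. Then $p_{(T,a,b)}^V$ is proportional to $\beta_T^{N_T(a)-N_T(b)}$.

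Say that $r$ *excludes* $(T,a,b)$ if $T$ is an initial segment of $r$ and $a$ is its last member. Every ranking excludes $\binom m2$ states. Given $r$, let the state be uniform on those that it does not exclude. An MLE then minimizes the sum of $\beta_T^{N_T(a)-N_T(b)}$ over its excluded states. If $r$ is an STV ranking under some tie-breaking, then all exponents are nonpositive and the sum is at most $\binom m2$. Otherwise some exponent is positive, and the sum is at least $m^2$. ∎

### 3.3 Exact models with spoiled ballots

Spoiled ballots remove the need to normalize. This gives exact models, with explicit sizes, for the remaining winner rules.

**Lemma 2** *Fix finitely many finite lists of linear forms with integer coefficients. Let the* pattern *of a profile record the position of the first maximizer in each list. Suppose that the pattern determines $\rho(V)$, and that $k$ patterns occur. Then there is a model with spoiled ballots and $k+1$ states in which $\rho(V)$ is the unique MLE at every profile.*

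**Proof**: Let $\ell_{i,j}$ be the $j$th form in list $i$, and let $J$ bound the lengths of the lists. For a pattern $\sigma$, put

$$E_\sigma(V)=\sum_i\bigl(J\,\ell_{i,\sigma_i}(V)-\sigma_i\bigr).$$

The first maximizer in list $i$ uniquely maximizes the $i$th summand. So the pattern of $V$ exceeds every other pattern in $E_\sigma(V)$ by at least $1$.

Let $\beta=k+1$, and let $\kappa>0$ be small. Take the patterns as states, with

$$p_\sigma(v)=\kappa\beta^{J\sum_i\ell_{i,\sigma_i}(v)}.$$

Put $\pi(\sigma\mid x)=\kappa\beta^{-\sum_i\sigma_i}$ if $\sigma$ yields $x$, and $\pi(\sigma\mid x)=0$ otherwise. Give the remaining probability to one more state, in which all ballots are spoiled. Then

$$L_x(V)=\kappa^{n+1}\sum_{\sigma\text{ yields }x}\beta^{E_\sigma(V)}.$$

The term for the pattern of $V$ exceeds the sum of the terms for all other patterns. ∎

**Theorem 4** *For winners, $K$ is at most $(m+1)^m+1$ for Bucklin, $3^{\binom m2}+1$ for Copeland, $(m^2)^{m^2}+1$ for ranked pairs, and $m^{2^m}+1$ for STV.*

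**Proof**: We apply Lemma 2.

For Bucklin, use one list for each $l$, consisting of $n$ followed by the forms $2B(a,l)$.

For Copeland, use the lists $(0,M(a,b))$ for all ordered pairs. A pattern then encodes the signs of the margins.

For ranked pairs, use the lists $(M(e),M(e'))$ for all ordered pairs $e$ and $e'$ of candidates. A pattern then encodes a weak order on $m(m-1)$ margins.

For STV, use the list $(-N_T(a))_{a\in T}$ for each nonempty $T$. ∎

## 4 Voting rules that cannot be interpreted as MLEs with few states

We now show that the bounds for winners have the right order of magnitude in bits. Throughout this section, outcomes are winners, and we fix a model, possibly with spoiled ballots, that explains the rule under discussion. We bound $|\Lambda|$ from below.

The idea is that at a profile with many ties, an arbitrarily small perturbation can make any one of many comparisons decisive. The leading terms of the likelihood must then record the results of all these comparisons at once. Some care is needed because terms can cancel in (1), as they do in Theorem 3.

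Say that $x$ *wins firmly* at $w\in\mathbb R^S_{>0}$ if $x$ wins, however ties are broken, at all profiles in some open cone containing $w$. A direction $d\in\mathbb R^S$ is *pivotal for $\{x,y\}$ at* $u\in\mathbb R^S_{\ge0}$ if every neighborhood of $u$ contains two points, differing by a multiple of $d$, such that $x$ wins firmly at one and $y$ wins firmly at the other. For a set $Y$ of at least two candidates, $d$ is *pivotal for $Y$ at* $u$ if the pairs in $Y$ for which it is pivotal form a connected graph on $Y$.

Let $\Lambda_Y$ be the set of $\theta\in\Lambda$ for which $\pi_\theta$ is not constant on $Y$. Let $\Phi_Y(u)$ be the set of maximizers of $\langle\theta,u\rangle$ in $\Lambda_Y$. Since $\Lambda$ is finite, $\Phi_Y(w)\subseteq\Phi_Y(u)$ for all $w$ near $u$.

**Lemma 3** *If $d$ is pivotal for $Y$ at $u$, then $\langle\theta,d\rangle$ takes at least two values on $\Phi_Y(u)$.*

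**Proof**: First let $Y=\{x,y\}$. Take points $w,w'$ near $u$, differing by a multiple of $d$, at which $x$ and $y$ respectively win firmly. After a small common translation, neither point lies in $H$ or in any $(\theta-\theta')^\perp$.

Apply (1) to large multiples of nearby rational points. This shows that $\Lambda_Y$ is nonempty, that its maximizer $\theta$ at $w$ has $\pi_\theta(x)>\pi_\theta(y)$, and that its maximizer $\theta'$ at $w'$ has $\pi_{\theta'}(x)<\pi_{\theta'}(y)$. Both belong to $\Phi_Y(u)$, and they are distinct. Since $\langle\theta-\theta',w\rangle>0>\langle\theta-\theta',w'\rangle$, we get $\langle\theta-\theta',d\rangle\ne0$.

For general $Y$, the first case shows that $\Lambda_Y$ is nonempty. Take $\theta\in\Phi_Y(u)$. By connectivity, $\pi_\theta(x)\ne\pi_\theta(y)$ for some pair $\{x,y\}\subseteq Y$ for which $d$ is pivotal. So $\theta\in\Lambda_{\{x,y\}}\subseteq\Lambda_Y$, and hence $\Phi_{\{x,y\}}(u)\subseteq\Phi_Y(u)$. Now apply the first case. ∎

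**Lemma 4** *Let $U\subseteq\mathbb R^S_{>0}$ be convex and relatively open, and let $U_1,\dots,U_R$ be disjoint, nonempty and open in $U$, with $R\ge2$. Suppose that at every other point of $U$, some direction parallel to $U$ is pivotal for $Y$. Then $|\Lambda|\ge R$.*

**Proof**: Consider the distinct functions on $U$ of the form $\langle\theta,\cdot\rangle$ with $\theta\in\Lambda_Y$. The set where one of them strictly exceeds all the others is convex, and these sets together are dense in $U$.

At a point $u$ of such a set, all members of $\Phi_Y(u)$ agree on $U$. By Lemma 3, no direction parallel to $U$ is pivotal for $Y$ there. So each of these sets lies in $\bigcup_iU_i$ and, being connected, in a single $U_i$. By density, every $U_i$ contains a nonempty one. ∎

We will describe points by their margins, or by their *excesses* $e_T(a)=N_T(a)-n/|T|$. The next lemma justifies this. Its two parts are due to McGarvey [7] and Saari [13], and we include the short proof.

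**Lemma 5** *The margins map $\mathbb R^S$ onto the antisymmetric arrays. The excesses map $\mathbb R^S$ onto the families with $\sum_{a\in T}e_T(a)=0$ for all $T$. In both cases, every value is attained at a positive point.*

**Proof**: Exchanging adjacent candidates $a$ and $b$ in a vote changes only their margin. Now suppose that the vote lists the candidates outside $T$ first, followed by $a,b\in T$. Exchanging $a$ and $b$ moves one unit from $e_T(a)$ to $e_T(b)$, and changes $e_{T'}$ only for $T'\subseteq T$. So the excesses can be prescribed in order of decreasing $|T|$. Both maps vanish at the all-ones vector $\mathbf 1$, so adding a large multiple of it makes any point positive. ∎

Because these maps are linear and onto, small changes in their values are realized by small changes in the point.

**Theorem 5** *Every rule that elects the Condorcet winner whenever there is one has $K\ge\binom m2+1$. In particular, maximin has $K=\Theta(m^2)$.*

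**Proof**: Suppose that $M(x,y)$ is nonzero on $d$. Arbitrarily near $\mathbf 1$ there are points at which $x$ and $y$ tie each other and beat everyone else. Moving slightly along $d$ or $-d$ makes either one the Condorcet winner. So $d$ is pivotal for $\{x,y\}$ at $\mathbf 1$.

By Lemma 3, a direction orthogonal to all differences of members of $\Lambda$ must therefore have all margins zero. Hence these differences span a space of dimension at least $\binom m2$. The upper bound for maximin is in Theorem 3. ∎

For $m\ge3$ this bound exceeds $m$. So the tolerance for near-ties does not by itself make any such rule an i.i.d. MLE.

**Theorem 6** *For Bucklin, $\log K=\Theta(m\log m)$.*

**Proof**: Let $k=\lfloor m/4\rfloor\ge2$. We show that $K\ge k^{k-1}$. Fix a set $Y$ of $k$ candidates and a ranking $v$ that has $Y$ in its last $k$ positions. Put $\lambda(a,j)=B(a,j)-n/2$. For $k\le l\le2k-1$, call $u\ge0$ *$l$-balanced* if

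- $u_v>0$;
- $\lambda(a,j)=0$ at $u$ for all $a\in Y$ and $k\le j\le l$;
- $\lambda(a,2k-1)<0$ at $u$ for all $a\notin Y$.

Spread half of the weight uniformly over the rankings with $Y$ at the top, and half over those with $Y$ at the bottom. The result is $(2k-1)$-balanced, since for $a\notin Y$ we have $B(a,2k-1)/n=\frac{3k-2}{2(m-k)}<\frac12$.

It thus suffices to prove, by induction on $l$, that $|\Phi_Y(u)|\ge k^{l-k}$ for every $l$-balanced $u$. For $l=k$ this says that $\Lambda_Y$ is nonempty, which follows from (1) because each member of $Y$ wins firmly somewhere.

Let $l>k$, and let $u$ be $l$-balanced. For $a\in Y$, let $d_a$ be the direction that replaces one vote $v$ by the vote obtained from $v$ by moving $a$ up to position $l$. Write $d(t)=\sum_{a\in Y}t_ad_a$. For small $t\ge0$, the point $u+d(t)$ is $(l-1)$-balanced, and it has $\lambda(a,l)=t_a$ for $a\in Y$. Let $u^*$ be this point when all $t_a$ equal a small $\varepsilon>0$. Then $\Phi_Y(u^*)\subseteq\Phi_Y(u)$.

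For distinct $y,z\in Y$ and $0<\eta\ll\varepsilon$, consider the positive point $u^*+\eta(\mathbf 1+d_y+d_z)$. No candidate reaches $n/2$ at level $l-1$, because $l-1<m/2$. At level $l$, the candidates $y$ and $z$ exceed $n/2$, tie each other, and lead all others. So $d(t)$ is pivotal for $\{y,z\}$ at $u^*$ whenever $t_y\ne t_z$. For every nonconstant $t\in\mathbb R^Y$, these pairs form a connected graph, so $d(t)$ is pivotal for $Y$.

Map $\Phi_Y(u^*)$ into $\mathbb R^Y$ by $\theta\mapsto(\langle\theta,d_a\rangle)_{a\in Y}$. By Lemma 3, no nonconstant $t$ has a constant inner product with the points of the image. So the convex hull of the image has dimension at least $k-1$, and hence at least $k$ vertices.

Each vertex is the unique maximizer of some $t$. For small $\delta>0$, its preimage is $\Phi_Y(u^*+\delta d(t))$. The point $u^*+\delta d(t)$ is $(l-1)$-balanced, so this preimage has at least $k^{l-1-k}$ members. The $k$ preimages are disjoint, which completes the induction. Theorem 4 gives the upper bound. ∎

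**Theorem 7** *For Copeland, $\log K=\Theta(m^2)$.*

**Proof**: Let $k=\lfloor(m-7)/8\rfloor\ge2$. We apply Lemma 4 to show that $K\ge2^{k^2}$.

Choose candidates $Y=\{z_1,\dots,z_k\}$ and $a_1,a_1',\dots,a_k,a_k'$, and call the rest *spare*. Let $U$ consist of the positive points at which $M(z_i,a_j)=M(z_i,a_j')$ for all $i,j$, and all other margins are zero. Write $t_{ij}$ for the common value. The regions are the $2^{k^2}$ subsets of $U$ on which the $t_{ij}$ have fixed nonzero signs.

Let $u\in U$ have $t_{ij}=0$, and let $d$ increase $t_{ij}$ and change no other margin. Fix $z\in Y\setminus\{z_i\}$. Perturb $u$ so that $t_{ij}$ is slightly negative and all the other $t_{i'j'}$ are nonzero.

The remaining pairs can be oriented at will with small margins. First orient them according to a tournament in which nobody has more than $m/2$ wins. Then let $z$ and $z_i$ win all of these pairs that involve them, except the pair between them. Each of the two now has between $m-2k-2$ and $m-1$ wins.

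Reverse at most $2k+2$ wins of one of them over spare candidates, so that $z$ has exactly one more win than $z_i$. Both keep at least $m-2k-3$ wins. Everyone else has at most $m/2+2k<m-2k-3$. So $z$ wins firmly.

Moving along $d$ until $t_{ij}$ is slightly positive gives $z_i$ two more wins, and gives none to anyone else. Then $z_i$ wins firmly. Thus $d$ is pivotal for $\{z_i,z\}$ for every $z$, and hence for $Y$. Theorem 4 gives the upper bound. ∎

**Theorem 8** *For the ranked pairs winner, $\log K=\Theta(m^2\log m)$.*

**Proof**: Let $k=\lfloor(m-4)/8\rfloor\ge1$. We apply Lemma 4 with $Y=\{x,y\}$ to show that $K\ge(k^2)!$.

Take candidates $x,y,x',y'$, four sets $A_1,B_1,A_2,B_2$ of size $k$, and a separate *helper* $g_z$ for each member $z$ of these sets. Draw an edge $a\to b$ with weight $M(a,b)$. Let $U$ consist of the positive points with the following weights.

- Weight $5$ on $x\to x'$, on $y\to y'$, and on all edges of the triangles
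 $$x'\to a\to g_a\to x'\ \ (a\in A_1),\qquad b\to y'\to g_b\to b\ \ (b\in B_1),$$
 $$y'\to a\to g_a\to y'\ \ (a\in A_2),\qquad b\to x'\to g_b\to b\ \ (b\in B_2).$$
- Arbitrary weights in the interval $(3,4)$ on the set $E_1$ of all edges from $A_1$ to $B_1$, and on the set $E_2$ of all edges from $A_2$ to $B_2$.
- Weight $2$ on $y'\to x$ and on $x'\to y$.
- Weight $1$ from each of $x$ and $y$ to every candidate outside $\{x,y,x',y'\}$.
- Margin $0$ on all other pairs.

The regions are given by the nonzero signs of $M(e_1)-M(e_2)$ for $e_1\in E_1$ and $e_2\in E_2$. There are at least $(k^2)!$ of them. Indeed, we can fix distinct weights on $E_2$, and put one weight from $E_1$ just above each of them, in any order.

Suppose that $e_1=(a_1,b_1)$ and $e_2=(a_2,b_2)$ have equal weights at $u\in U$. Call these four candidates *selected*. Perturb $u$ by slightly weakening one edge in each triangle. For a selected candidate, weaken the edge that leaves its helper. For any other candidate, weaken the edge that joins it to $x'$ or $y'$.

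The triangles are the only cycles among the edges of weight about $5$. So among these edges, exactly the weakened ones are rejected.

Now consider the graph formed by the edges locked so far together with $E_1\cup E_2$. No edge enters $x$, $y$, or an unselected member $a$ of $A_1\cup A_2$, and $g_a$ is entered only from $a$. No edge leaves an unselected member $b$ of $B_1\cup B_2$, and $g_b$ leads only to $b$. No edge leaves the helper of a selected candidate. The only cycle is therefore

$$x'\to a_1\to b_1\to y'\to a_2\to b_2\to x'.$$

So exactly one edge of $E_1\cup E_2$ is rejected, namely the lighter of $e_1$ and $e_2$.

Suppose that $e_1$ is slightly heavier. Then there is a locked path from $x$ through $x'$ to $y'$, so $y'\to x$ is rejected. The edge $x'\to y$ is locked, because the only locked edge out of $y$ at that time leads to $y'$, and no locked path leads from $y'$ to $x'$. The path $x\to x'\to y$ then rules out $y\to x$. Every other edge into $x$ is considered after its reverse, which is locked because no locked edge enters $x$. So $x$ wins firmly.

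By symmetry, $y$ wins firmly if $e_2$ is slightly heavier. Hence a direction that changes only $M(e_1)$ is pivotal at $u$. Theorem 4 gives the upper bound. ∎

**Theorem 9** *For the STV winner, $\log K=\Theta(2^m\log m)$.*

**Proof**: Let $m\ge5$. Fix candidates $x,y,z$, and let $A$ be the set of the other $m-3$. Let $\mathcal Q$ be the family of nonempty subsets of $A$ of even size. We apply Lemma 4 with $Y=\{x,y\}$. Let $U$ consist of the positive points with the following excesses.

- If $T=Q\cup\{x,y\}$ with $Q\in\mathcal Q$, then $e_T(x)=e_T(y)=0$, and the excesses on $Q$ are arbitrary numbers with sum zero.
- If $T$ contains exactly one of $x$ and $y$, then that candidate has excess $|T|-1$ and all others have excess $-1$.
- For all other $T$, the excesses are zero.

By the second item, near $U$, once one of $x$ and $y$ is eliminated while the other remains, the other wins.

A region is specified by naming, for each $Q\in\mathcal Q$, the unique member of $Q$ with least excess in $Q\cup\{x,y\}$. There are $\prod_{Q\in\mathcal Q}|Q|$ regions.

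At any other point $u\in U$, there is a set $T=Q\cup\{x,y\}$ in which two members $a,b\in Q$ share the least excess. This excess is at most zero. Perturb $u$ in three ways.

1. All excesses vanish in the sets that contain $x$, $y$ and $z$. Adjust them so that STV first eliminates $A\setminus Q$ and then $z$. This leaves $T$.
2. Lower $e_T(a)$ and $e_T(b)$ by a small $\eta$, and raise $e_T(x)$ by $2\eta$. Now $a$ and $b$ are strictly below the rest of $T$.
3. All excesses vanish in $T\setminus\{a\}$ and in $T\setminus\{b\}$, because $|Q|-1$ is odd. Make $y$ strictly lowest in the first set, and $x$ strictly lowest in the second.

Let $d$ raise $e_T(a)$, lower $e_T(b)$, and change no other excess. It is parallel to $U$. After a small step along $-d$, STV eliminates $a$ from $T$ and then $y$, so $x$ wins firmly. After a small step along $d$, it eliminates $b$ and then $x$, so $y$ wins firmly. Hence $d$ is pivotal at $u$, and

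$$\log K\ge\sum_{Q\in\mathcal Q}\log|Q|.$$

The family $\mathcal Q$ has $2^{m-4}-1$ members, and for large $m$ at least half of them have size at least $m/4$. The sum is therefore $\Omega(2^m\log m)$. Theorem 4 gives the upper bound. ∎

## 5 Conclusions and future research

We asked which voting rules are maximum likelihood estimators when the votes are independent given a finite hidden state. Apart from near-ties, the answer is the class of generalized scoring rules. The common rules are then distinguished by the amount of shared information that their models require.

| Rule (for winners) | MLE under i.i.d. votes [6] | MLEHS | Bits of hidden state, $\log_2K$ |
|---|---|---|---|
| Scoring rules | yes | yes | at most $\log_2m$ |
| Maximin | no | yes | $2\log_2m+O(1)$ |
| Bucklin | no | yes | $\Theta(m\log m)$ |
| Copeland | no | yes | $\Theta(m^2)$ |
| Ranked pairs | no | yes | $\Theta(m^2\log m)$ |
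| STV | no | yes | $\Theta(2^m\log m)$ |

*The upper bounds in the last four rows use spoiled ballots. No other entry does.*

The type of outcome matters a great deal. By Theorem 3, the ranked pairs and STV rankings need only $O(\log m)$ and $O(m)$ bits. This is exponentially fewer than their winners need.

Several questions remain open. Theorem 1 avoids spoiled ballots, but we have not bounded its number of states. Can the last four bounds in the table be attained without spoiled ballots? For those four winner rules, can the exception at near-ties also be removed without spoiled ballots, as it can for maximin? Finally, which rules remain MLEs if every state must have a familiar form, such as a Mallows or random utility distribution?
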